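\documentclass[reqno,11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bsH}{\boldsymbol{H}}
\newcommand{\bsT}{\boldsymbol{T}}
\newcommand{\eD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\bpar}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{index}

\begin{document}

\title[Dirac operators on a pair of pants]{Dirac operators on a pair of pants: an elementary proof of the surgery formula}
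\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cibotaru and Nicolaescu proved that the Dirac operators on the level sets of a Morse function on a pair of pants have one-sided gap limits at the critical level. They also proved that the eta invariants of these limits measure the failure of the usual relation between the Atiyah-Patodi-Singer index and the spectral flow. We give a short, self-contained proof of their theorem. A change of gauge produces the limits and Stokes' formula produces the index, so no index theorem is needed. The argument applies to every metric and allows the operators to have kernels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Suppose that $\Sigma$ is a compact oriented surface with a Riemann metric, and that $f:\Sigma\to[-1,1]$ is a Morse function with $\pa\Sigma=f^{-1}(\{-1,1\})$. On a regular level set $C_t=f^{-1}(t)$, with arclength $s$ and geodesic curvature $h$, the Dolbeault operator $\bpar$ induces the selfadjoint operator
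\[
D_t=-\ii\frac{d}{ds}+\frac12h .
\]
If $f$ has no critical points and $D_{\pm1}$ are invertible, then the Atiyah-Patodi-Singer index of $\bpar$ and the spectral flow of this family satisfy the classical relation (cf.\ \cite[\S7]{APS3})
\begin{equation*}
i_{APS}(\bpar)+SF(D_t;\,-1\le t\le1)=0.
\tag{A}\label{tag:a}
\end{equation*}

Now let $\Sigma$ be a pair of pants, and let $f$ have a single critical point $p_0$, a saddle with $f(p_0)=0$. The family $D_t$ is interrupted at $t=0$, and two problems arise.

\medskip
\noindent{\bf Problem 1.} Find the limits of $D_t$ as $t\to0^\pm$.

\medskip
\noindent{\bf Problem 2.} Find the correction to (\ref{tag:a}) caused by the critical level.

\medskip
Both were solved by Cibotaru and Nicolaescu \cite[Thm.~3.2]{CN}. Once the spaces $L^2(C_t)$ are identified with one another, the operators $D_t$ have selfadjoint Fredholm limits $\eD_0^\pm$ in the gap topology. If these are invertible, with reduced eta invariants $\xi_\pm$, then the spectral flows $SF_\pm$ on the two sides of the critical level satisfy
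\begin{equation*}
i_{APS}(\bpar)+SF_++SF_-=-(\xi_+-\xi_-).
\tag{B}\label{tag:b}
\end{equation*}

The proof in \cite{CN} constructs operators with measure coefficients from the integral kernels of their resolvents, and then identifies them with boundary value problems. It derives (\ref{tag:b}) from the Gauss-Bonnet formula and the index theorem of Gilkey and Grubb \cite{Gil,Grubb} for metrics that are not cylindrical near the boundary. We know of no other proof; later work around (\ref{tag:a}), such as \cite{BZ}, concerns cylinders.

We simplify both halves of this argument. For Problem 1 we \emph{define} the limit operators as gauge transforms of operators with constant coefficients. Their selfadjointness, spectra and boundary conditions are then visible at once, and the convergence follows from that of the eigenfunctions. For Problem 2 the same change of gauge reduces the index to that of a single model problem, which we solve by Stokes' formula. After this, (\ref{tag:b}) is a cancellation of integer parts.

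We use only textbook facts: the basic theory of Sobolev spaces and Fredholm operators, the lemmas of Weyl and Morse, and the value at $0$ of the Hurwitz zeta function. We also drop two simplifying assumptions of \cite{CN}, the Euclidean normal form near $p_0$ and the absence of kernels. Both extensions are anticipated in footnotes there.

Several ingredients are borrowed. The eigenfunctions, the eta invariant and the spectral flow in Section \ref{s:1} are computed in \cite{CN}, which also contains the idea that the curvature of $C_t$ concentrates into corner angles. Removing a singular vector potential by a change of gauge is familiar from the theory of point interactions; see \cite{AFK}. The model problem in Section \ref{s:2} is essentially the one behind Segal's determinant line \cite{Seg}. Results akin to Lemma \ref{lem:model} are known in that setting \cite{Hu,RSS,RSSS}, and the identity that proves it is the one underlying the classical area theorem. Our contribution is to show that these elementary tools suffice.

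The paper is organized as follows. Section \ref{s:1} treats operators on a circle and Section \ref{s:2} computes the index. The main theorem, Theorem \ref{th:main}, is stated and proved in Section \ref{s:3}. Section \ref{s:4} is a complement, which recovers the symplectic form of (\ref{tag:b}) given in \cite{CN}.

We end with our conventions. We write $\ii=\sqrt{-1}$, and $L^{1,2}$ is the Sobolev space of functions with one derivative in $L^2$. Boundaries are oriented with the outer normal first. For selfadjoint operators $T$, gap convergence is the same as norm convergence of $(\ii+T)^{-1}$ \cite[\S IV.2]{K}. The spectral flow of a path is the net number of eigenvalues that move from $(-\infty,0)$ to $[0,\infty)$. Finally,
\[
\xi(T):=\tfrac12\bigl(\dim\ker T+\eta_T(0)\bigr),
\]
where $\eta_T(z)$ is the analytic continuation of the sum of $\sign(\lambda)|\lambda|^{-z}$ over the nonzero eigenvalues of $T$.

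\section{A model family on the circle}\label{s:1}

Let $\bsH:=L^2([0,1],\bC)$. Given $L>0$ and a measurable function $A:[0,1]\to\bR$ with $A(0)=0$, we set
\[
\omega:=\frac{A(1)}{2\pi},\qquad \phi(x):=A(x)-xA(1),
\]
and we define
\[
T_{L,A}:=\frac1L\,e^{-\ii\phi}\Bigl(-\ii\frac{d}{dx}+2\pi\omega\Bigr)e^{\ii\phi},
\]
where the operator in parentheses has periodic boundary conditions. Multiplication by $e^{\ii\phi}$ is unitary. Hence $T_{L,A}$ is selfadjoint and Fredholm, with orthonormal eigenbasis and eigenvalues
\begin{equation}\label{eq:eig}
\psi_n(x)=e^{-\ii\phi(x)}e^{2\pi\ii nx},\qquad \lambda_n=\frac{2\pi}{L}(n+\omega),\qquad n\in\bZ .
\end{equation}
In particular,
\begin{equation}\label{eq:neg}
\lambda_n<0\iff n\le-\fl\omega-1 .
\end{equation}

Suppose that $A$ is piecewise smooth, with jumps $c_j$ at finitely many points $x_j\in(0,1)$. A function $u$ is in the domain of $T_{L,A}$ when $e^{\ii\phi}u$ is periodic and of class $L^{1,2}$. This means that $u$ is $L^{1,2}$ on each of the intervals cut out by the $x_j$, and
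\begin{equation}\label{eq:jump}
u(0)=u(1),\qquad u(x_j^+)=e^{-\ii c_j}u(x_j^-).
\end{equation}
On these intervals the product rule gives $T_{L,A}u=L^{-1}(-\ii u'+A'u)$. Thus, if $a$ is a smooth real function on a circle of length $L$, the substitution $s=Lx$ gives
\begin{equation}\label{eq:smooth}
-\ii\frac{d}{ds}+a=T_{L,A},\qquad A(x)=\int_0^{Lx}a\,ds .
\end{equation}

\begin{lemma}\label{lem:circle}
{\rm(a)} The eta invariant of $T_{L,A}$ exists, and $\xi(T_{L,A})=\frac12-\omega+\fl\omega$.

\noindent{\rm(b)} Suppose that $L_t$, $A_t(1)$ and, for almost every $x$, $A_t(x)$ are continuous in $t\in[t_0,t_1]$. Then the path $T_{L_t,A_t}$ is gap continuous, and its spectral flow is $\fl{\omega_{t_1}}-\fl{\omega_{t_0}}$.
\end{lemma}

\begin{proof}
(a) Let $\rho=\omega-\fl\omega$. If $\rho=0$, the spectrum is symmetric and the kernel is a line, so $\xi=\frac12$. Otherwise
\[
\eta(z)=(L/2\pi)^z\bigl(\zeta(z,\rho)-\zeta(z,1-\rho)\bigr),\qquad \zeta(z,\rho)=\sum_{n\ge0}(n+\rho)^{-z}.
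\]
The Hurwitz function $\zeta(z,\rho)$ extends holomorphically to $z\ne1$, and $\zeta(0,\rho)=\frac12-\rho$ \cite[\S13.21]{WW}. Hence $\eta(0)=1-2\rho$.

(b) We have $(\ii+T_{L_t,A_t})^{-1}=\sum_n(\ii+\lambda_{n,t})^{-1}P_{n,t}$, where $P_{n,t}$ is the orthogonal projection onto $\bC\psi_{n,t}$. Since $|\psi_{n,t}|=1$, dominated convergence shows that $t\mapsto\psi_{n,t}\in\bsH$ is continuous. So each term is norm continuous. The sum over $|n|>N$ has norm $\sup_{|n|>N}|\ii+\lambda_{n,t}|^{-1}$, which tends to $0$ uniformly in $t$ as $N\to\infty$. This proves the gap continuity. The spectral flow is read off from (\ref{eq:neg}).
\end{proof}

\section{The Atiyah-Patodi-Singer index in genus zero}\label{s:2}

In this section $\Sigma$ is a compact, connected, oriented surface of genus zero, with a Riemann metric and the associated complex structure. We parametrize its oriented boundary circles $\Gamma_1,\dots,\Gamma_k$ at constant speed by $x\in\bR/\bZ$. For $u\in L^{1,2}(\Sigma)$ we write $u|_{\Gamma_j}=\sum_n\hat u_j(n)e^{2\pi\ii nx}$. For $m\in\bZ^k$ we consider the closed subspace
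\[
V_m:=\bigl\{u\in L^{1,2}(\Sigma);\ \hat u_j(n)=0\text{ for all $j$ and all } n>m_j\bigr\}.
\]

\begin{lemma}\label{lem:model}
The operator $\bpar:V_0\to L^2(\Lambda^{0,1}T^*\Sigma)$ is onto, and its kernel consists of the constants.
\end{lemma}

\begin{proof}
For smooth $u,v$, Stokes' formula gives
\begin{equation}\label{eq:stokes}
\langle\pa u,\pa v\rangle_{L^2}-\langle\bpar u,\bpar v\rangle_{L^2}
=\ii\int_\Sigma du\wedge d\bar v
=2\pi\sum_{j,n}n\,\hat u_j(n)\overline{\hat v_j(n)}.
\end{equation}
By the trace theorem $\sum_{j,n}|n|\,|\hat u_j(n)|^2\le C\|u\|^2_{L^{1,2}}$, so (\ref{eq:stokes}) extends by density to all $u,v\in L^{1,2}(\Sigma)$.

For $u=v\in V_0$ the right-hand side is nonpositive, so $\|du\|^2\le2\|\bpar u\|^2$. Hence the kernel consists of the constants and, by the Poincar\'e inequality, the range is closed.

Let $\beta$ be orthogonal to the range, that is,
\[
\int_\Sigma du\wedge\bar\beta=0,\qquad\forall u\in V_0 .
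\]
We use three kinds of test functions $u$.

First take $u$ supported in the interior. We find that the $(1,0)$-form $\bar\beta$ is weakly closed, so it is holomorphic in the interior by Weyl's lemma.

Next take a cutoff function that equals $1$ near $\Gamma_j$ and is supported in a collar of $\Gamma_j$. We find that $\bar\beta$ has period zero on the circles parallel to $\Gamma_j$. Since the genus is zero, these circles generate $H_1(\Sigma)$. Thus $\beta=dv$ for a smooth function $v$ on the interior. As $dv\in L^2$, integration across the collars shows that $v\in L^2$, so $v\in L^{1,2}(\Sigma)$. We have $\pa v=0$ and $\bpar v=\beta$, so the left-hand side of (\ref{eq:stokes}) vanishes for every $u\in V_0$.

Finally take $u$ equal to $e^{2\pi\ii nx}$, $n<0$, on $\Gamma_j$ and to $0$ on the other circles. We find that $\hat v_j(n)=0$ for all $j$ and all $n<0$. Now (\ref{eq:stokes}) with $u=v$ gives $-\|\beta\|^2\ge0$, so $\beta=0$.
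\end{proof}

On each $\Gamma_j$ fix an operator $B_j=-\ii\frac{d}{ds}+a_j$, with $a_j$ smooth and real, and set $\omega_j=\frac1{2\pi}\int_{\Gamma_j}a_j\,ds$. The \emph{Atiyah-Patodi-Singer operator} $\bpar_B$ is the restriction of $\bpar$ to those $u\in L^{1,2}(\Sigma)$ for which each $u|_{\Gamma_j}$ lies in the closed span of the eigenfunctions of $B_j$ with strictly negative eigenvalues.

\begin{proposition}\label{prop:ind}
The operator $\bpar_B$ is Fredholm, and
\[
\ind\bpar_B=1-\sum_{j=1}^k\bigl(\fl{\omega_j}+1\bigr).
\]
\end{proposition}

\begin{proof}
Raising one $m_j$ by $1$ enlarges $V_m$ by exactly one dimension. Hence, by Lemma \ref{lem:model}, $\bpar|_{V_m}$ is Fredholm of index $1+\sum_jm_j$ for every $m\in\bZ^k$.

Write $B_j$ in the form (\ref{eq:smooth}). The corresponding phase $\phi_j$ is a smooth function on the circle $\Gamma_j$. Choose a smooth $\phi:\Sigma\to\bR$ that extends all the $\phi_j$. By (\ref{eq:eig}) and (\ref{eq:neg}), multiplication by $e^{\ii\phi}$ maps the domain of $\bpar_B$ onto $V_m$, where $m_j=-\fl{\omega_j}-1$. It conjugates $\bpar$ to $\bpar-\ii(\bpar\phi)$. The last term is a compact operator $L^{1,2}\to L^2$ by Rellich's theorem, so it affects neither the Fredholm property nor the index.
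\end{proof}

\section{Dolbeault operators on a pair of pants}\label{s:3}

Let $(\Sigma,f)$ be a pair of pants as in the Introduction, with an arbitrary metric. As in \cite{CN}, we take $C_t$ to consist of two circles $C_t^a,C_t^b$ for $t<0$ and of one circle $C_t^c$ for $t>0$. We orient $C_t$ as the boundary of $\{f\le t\}$. If $\be$ is the unit tangent to the level curves, then $\nabla_{\be}\be=\ii h\be$ defines their geodesic curvature $h$, a smooth function on $\Sigma\setminus\{p_0\}$. The operator induced by $\bpar$ on $C_t$ is\footnote{This formula can serve as the definition. It describes the intrinsic Dirac operator of $C_t$ twisted by $K_\Sigma^{-1/2}$. Indeed, write locally $1=\be^{-1/2}\otimes\be^{1/2}\in K_\Sigma^{1/2}\otimes K_\Sigma^{-1/2}$. The first factor is parallel for the spin connection of $C_t$, and the second has covariant derivative $\frac{\ii}{2}h\,\be^{1/2}$.}
\[
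D_t=-\ii\frac{d}{ds}+\frac12h,\qquad t\neq0 .
\]
It changes sign when the orientation of the curve is reversed. Since $\pa\Sigma=C_1\sqcup-C_{-1}$, the number $i_{APS}(\bpar)$ is the index of $\bpar_B$ for $B=D_1\oplus(-D_{-1})$.

Fix two gradient lines of $f$ that run from $C_{-1}$ to $C_1$, one starting on $C^a_{-1}$ and the other on $C^b_{-1}$. The first marks a base point on each $C_t^a$ and $C_t^c$, and the second marks one on each $C_t^b$.

The critical level $C_0$ is a figure eight. Its lobes are oriented arcs from $p_0$ to $p_0$, smooth up to their ends. The first gradient line marks a base point on one lobe, $C_0^a$, and the second marks one on the other lobe, $C_0^b$. Let $C_0^c$ be the loop that runs through both lobes in succession, with the base point of $C_0^a$.

For each $\bullet\in\{a,b,c\}$ we now have a family of based loops $C_t^\bullet$, indexed by $[-1,0]$ or by $[0,1]$. Let $L_t^\bullet$ be their lengths, and let $\gamma_t^\bullet:[0,1]\to C_t^\bullet$ be their oriented constant speed parametrizations starting at the base points. The maps $u\mapsto(L_t^\bullet)^{1/2}\,u\circ\gamma_t^\bullet$ identify $L^2(C_t)$ with $\bsH$ for $t\in[0,1]$, and with $\bsH\oplus\bsH$ for $t\in[-1,0]$. They therefore identify every $L^2(C_t)$ with $L^2(C_0)$. This is the trivialization used in \cite{CN}. We write $\eD_t$ for the operator $D_t$ in this trivialization.

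By the Morse lemma there are oriented coordinates $(y_1,y_2)$ centered at $p_0$ in which $f=y_1y_2$. Let $\theta_-\in(0,\pi)$ be the angle at $p_0$ between the coordinate vectors $\pa_1$ and $\pa_2$, and set
\[
\theta_+:=\pi-\theta_-,\qquad \kappa^a=\kappa^b:=\theta_-,\qquad\kappa^c:=-\theta_+ .
\]
We define
\[
A_t^\bullet(x):=\frac12\int_{\gamma_t^\bullet|_{[0,x]}}h\,ds,\qquad \omega_t^\bullet:=\frac{A_t^\bullet(1)}{2\pi},
\]
where, for $t=0$, \emph{each passage of the loop through $p_0$ adds $\kappa^\bullet$ to the integral}. The loop $C_0^c$ has two such passages and each lobe has one. Hence
\begin{equation}\label{eq:half}
\omega_0^c-\omega_0^a-\omega_0^b=\frac{-2\theta_+-2\theta_-}{4\pi}=-\frac12 .
\end{equation}

\begin{lemma}\label{lem:corner}
As $t\to0$ we have $L_t^\bullet\to L_0^\bullet$, and $A_t^\bullet(x)\to A_0^\bullet(x)$ for every $x$ such that $\gamma_0^\bullet(x)\ne p_0$, in particular for $x=1$.
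\end{lemma}

\begin{proof}
In a small square $Q_r=\{|y_1|,|y_2|\le r\}$ the level curves are oriented by $X=-y_1\pa_1+y_2\pa_2$. For $0<|t|<r^2$ the set $C_t\cap Q_r$ consists of two arcs of hyperbola. Each arrives along a half of the $y_1$-axis and leaves along a half of the $y_2$-axis. For $t<0$ this pairing of half-axes closes each lobe on itself, because $C_t$ is disconnected. For $t>0$ we get the other pairing. So the arcs of $C_t^\bullet$ in $Q_r$ correspond to the passages of $C_0^\bullet$ through $p_0$.

Let $\alpha$ be such an arc. Both coordinates are monotone on $\alpha$, so its length is $O(r)$, uniformly in $t$. Let $(\be_1,\be_2)$ be the oriented orthonormal frame with $\be_1=\pa_1/|\pa_1|$, and let $\vartheta$ be the angle from $\be_1$ to $X$. Along $\alpha$ we have
\[
h\,ds=d\vartheta+\langle\nabla\be_1,\be_2\rangle .
\]
The last term is a smooth $1$-form near $p_0$, so its integral is $O(r)$. Since $y_2\ne0$ on $\alpha$, the vector $X$ is never parallel to $\be_1$, and so $\int_\alpha d\vartheta\in(-\pi,\pi)$. If we let $t\to0$ and then $r\to0$, the initial and final directions of $\alpha$ tend to those of $-\sign(y_1)\pa_1$ and $\sign(y_2)\pa_2$ at $p_0$. The angle in $(-\pi,\pi)$ from the first to the second is $\theta_-$ for $t<0$ and $-\theta_+$ for $t>0$. Therefore
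\[
\lim_{r\to0}\,\limsup_{t\to0}\,\Bigl|\int_\alpha h\,ds-\kappa^\bullet\Bigr|=0 .
\]

Outside $Q_r$ the arcs of $C_t$ converge smoothly to those of $C_0$, by the implicit function theorem, and the base points converge too. Adding the contributions from inside and outside $Q_r$, and letting $t\to0$ and then $r\to0$, we obtain $L_t^\bullet\to L_0^\bullet$ and $A_t^\bullet(1)\to A_0^\bullet(1)$.

If $0<x<1$ and $p=\gamma_0^\bullet(x)\ne p_0$, choose points $\gamma_t^\bullet(x_t)\to p$. The same argument, applied to the arcs $\gamma_t^\bullet|_{[0,x_t]}$, gives $x_t\to x$ and $A_t^\bullet(x_t)\to A_0^\bullet(x)$. Since $h$ is bounded near $p$, we also have $A_t^\bullet(x)-A_t^\bullet(x_t)\to0$.
\end{proof}

We can now prove the main theorem. Parts (a) and (b) are the theorem of Cibotaru and Nicolaescu, and part (c) is its extension to operators with kernels.

\begin{theorem}\label{th:main}
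{\rm(a)} As $t\to0^\pm$, the operators $\eD_t$ have selfadjoint Fredholm limits $\eD_0^\pm$ in the gap topology. Both limits act as $-\ii\frac{d}{ds}+\frac12h$ on functions of class $L^{1,2}$ on the two arcs of $C_0\setminus\{p_0\}$. Their domains are given by the condition
\begin{equation}\label{eq:trans}
u(\text{just after }p_0)=e^{\pm\ii\theta_\pm/2}\,u(\text{just before }p_0),
\end{equation}
imposed along $C_0^c$ for $\eD_0^+$, and along $C_0^a$ and $C_0^b$ for $\eD_0^-$.

\noindent{\rm(b)} The invariants $\xi_\pm:=\xi(\eD_0^\pm)$ exist. If $D_{\pm1}$ and $\eD_0^\pm$ are invertible, then
\[
i_{APS}(\bpar)+\lim_{\ve\to0^+}SF(\eD_t;\,\ve\le t\le1)+\lim_{\ve\to0^+}SF(\eD_t;\,-1\le t\le-\ve)=-(\xi_+-\xi_-).
\]

\noindent{\rm(c)} Let $SF_+$ and $SF_-$ be the spectral flows of $\eD_t$ over $[0,1]$ and $[-1,0]$, where the value at $t=0$ is $\eD_0^+$ and $\eD_0^-$ respectively. Without any invertibility assumption,
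\[
i_{APS}(\bpar)+SF_++SF_-=-(\xi_+-\xi_-)-\dim\ker D_{-1}.
\]
\end{theorem}

\begin{proof}
Set $T_t^\bullet:=T_{L_t^\bullet,A_t^\bullet}$. By (\ref{eq:smooth}) we have $\eD_t=T_t^c$ for $t>0$ and $\eD_t=T_t^a\oplus T_t^b$ for $t<0$. The data $L_t^\bullet$, $A_t^\bullet$ are smooth in $t\ne0$, so Lemma \ref{lem:corner} shows that Lemma \ref{lem:circle}(b) applies up to $t=0$. The limits therefore exist and are
\[
\eD_0^+=T_0^c,\qquad\eD_0^-=T_0^a\oplus T_0^b .
\]
The jumps of $A_0^\bullet$ equal $\kappa^\bullet/2$, so (\ref{eq:jump}) gives (\ref{eq:trans}). This proves (a).

Now set $N_t^+:=\fl{\omega_t^c}$ and $N_t^-:=\fl{\omega_t^a}+\fl{\omega_t^b}$. We apply Proposition \ref{prop:ind} to the three numbers $\omega_1^c$, $-\omega_{-1}^a$, $-\omega_{-1}^b$. The integer $-\fl{-\omega}-1$ equals $\fl\omega$ if $\omega\notin\bZ$ and $\fl\omega-1$ if $\omega\in\bZ$, so
\[
i_{APS}(\bpar)=N_{-1}^--N_1^+-\dim\ker D_{-1}.
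\]
By Lemma \ref{lem:circle}(b),
\[
SF_+=N_1^+-N_0^+,\qquad SF_-=N_0^--N_{-1}^- .
\]
By Lemma \ref{lem:circle}(a) the invariants $\xi_\pm$ exist, and
\[
\xi_--\xi_+=\bigl(1-\omega_0^a-\omega_0^b+N_0^-\bigr)-\bigl(\tfrac12-\omega_0^c+N_0^+\bigr)\stackrel{(\ref{eq:half})}{=}N_0^--N_0^+ .
\]
These three displays give (c).

If $\eD_0^\pm$ are invertible, then no $\omega_0^\bullet$ is an integer, so $N_t^\pm$ are constant near $t=0$. The two limits in (b) then exist and equal $SF_\pm$, and (b) follows from (c).
\end{proof}

\begin{remark}
Let $\rho^a,\rho^b$ be the fractional parts of $\omega_0^a,\omega_0^b$. By (\ref{eq:half}), the defect $\xi_--\xi_+=N_0^--N_0^+$ equals $-\fl{\rho^a+\rho^b-\frac12}$. It is therefore always $-1$, $0$ or $1$.
\end{remark}

\section{The defect as a Kashiwara-Wall index}\label{s:4}

For completeness we recover \cite[Thm.~4.3]{CN}. The computation follows the one given there, but it needs no auxiliary boundary value problem.

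Cut $C_0$ at $p_0$ and at the two base points. Number the resulting arcs $I_1,\dots,I_4$ in the order in which $\gamma_0^c$ visits them. A function $u$ on their disjoint union has vectors of initial values $\pa_-u\in\bC^4$ and of final values $\pa_+u\in\bC^4$. Set $\sigma:=e^{\ii\theta_+/2}$, so that $e^{-\ii\theta_-/2}=-\ii\sigma$. By (\ref{eq:trans}), the boundary condition of $\eD_0^\pm$ is $\pa_-u=\bsT_\pm\pa_+u$, where
\[
\bsT_+z=(z_4,\ \sigma z_1,\ z_2,\ \sigma z_3),\qquad \bsT_-z=(z_4,\ -\ii\sigma z_3,\ z_2,\ -\ii\sigma z_1).
\]
The solutions of $-\ii u'+\frac12hu=0$ satisfy $\pa_-u=\bsT_0\pa_+u$, where $\bsT_0$ is diagonal with entries $\exp\bigl(\frac{\ii}{2}\int_{I_j}h\,ds\bigr)$. The graphs $\Lambda_\pm$, $\Lambda_0$ of these unitary matrices are hermitian lagrangians, and $\Lambda_0^\perp$ is the graph of $-\bsT_0$.

For unitary $U,V$ set $\tau(U,V):=\frac1{2\pi\ii}\tr\log(V^{-1}U)$, with arguments taken in $(-\pi,\pi]$. In the conventions of \cite{CN}, which are based on \cite{KL}, the \emph{Kashiwara-Wall index} of the graphs of $U_0,U_1,U_2$ is
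\[
\tau(U_1,U_0)+\tau(U_2,U_1)+\tau(U_0,U_2).
\]

\begin{corollary}
If $\eD_0^\pm$ are invertible, then $\xi_+-\xi_-$ is the Kashiwara-Wall index of $(\Lambda_0^\perp,\Lambda_+,\Lambda_-)$.
\end{corollary}

\begin{proof}
The matrices $\bsT_0^{-1}\bsT_\pm$ are direct sums of weighted cyclic permutations, with one block for each loop $C_0^\bullet$ on the corresponding side. The weights of such a block have product $e^{-2\pi\ii\rho}$, where $\rho\in(0,1)$ is the fractional part of $\omega_0^\bullet$. If the block has size $k$, then its negative has the eigenvalues $e^{2\pi\ii\mu_j}$, where
\[
\mu_j=\frac12-\frac{\rho+j}{k}\in\Bigl(-\frac12,\frac12\Bigr),\qquad j=0,\dots,k-1 .
\]
We have $\sum_j\mu_j=\frac12-\rho=\xi(T_0^\bullet)$. Hence $\tau(\bsT_+,-\bsT_0)=\xi_+$ and $\tau(-\bsT_0,\bsT_-)=-\xi_-$. Finally, $\bsT_+^{-1}\bsT_-z=(-\ii z_3,z_2,-\ii z_1,z_4)$. This matrix has the eigenvalues $1,1,\ii,-\ii$, so $\tau(\bsT_-,\bsT_+)=0$.
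\end{proof}

\end{document}
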